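# A one-page proof of the Lipschitz Bebutov–Kakutani theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutman, Jin and Tsukamoto proved that a flow on a compact metric space embeds equivariantly in the space of one-Lipschitz functions $\mathbb R\to[0,1]$ if and only if its fixed point set embeds in $[0,1]$. We give a one-page proof in which the embedding is written down as the exponential average of a Weierstrass-type series. The proof needs no local sections, Baire category or general position, and it does not assume the classical Bebutov–Kakutani theorem.

## 1. Introduction

A *flow* is a continuous action $(t,x)\mapsto T_tx$ of $\mathbb R$ on a compact metric space $(X,d)$. Its fixed point set is the closed set
$$F=\{x\in X: T_tx=x\text{ for all }t\in\mathbb R\}.$$
Let $L(\mathbb R)$ be the space of one-Lipschitz functions $\mathbb R\to[0,1]$, with the topology of uniform convergence on compact sets. A map $\Phi:X\to L(\mathbb R)$ is *equivariant* if $\Phi(T_sx)(t)=\Phi(x)(t+s)$ for all $x,s,t$.

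**Theorem** (Gutman–Jin–Tsukamoto [GJT, Theorem 1.3]). *A flow admits an equivariant topological embedding in $L(\mathbb R)$ if and only if $F$ embeds topologically in $[0,1]$.*

### Previous proofs

With continuous functions in place of Lipschitz functions, this is the classical theorem of Bebutov [B] and Kakutani [K]; see also [A, Chapter 13]. I know of three proofs of the Lipschitz version.

- The original proof [GJT] is a Baire category argument. Piecewise linear perturbations are built from partitions of unity and vectors in general position. They are then inserted along orbits at the times of return to local sections.
- Gutman, Huo and Tsukamoto [GHT] extend the theorem to $\mathbb R^k$-actions. They use Baire category, local sections and a nonlinear "Lipschitz filter".
- Gutman, Huo and Ouyang [GHO] extend it to connected Lie groups. They first prove the classical theorem and then apply an injective smoothing operator constructed from the heat flow.

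The third proof, specialised to $\mathbb R$, is the simplest of these. Smoothing on $\mathbb R$ is easy, so the work lies in the classical theorem [GHO, §3]. For a pair of points, one takes a local section and its flow box and constructs two disjoint tubes. A perturbation is chosen by Riesz's lemma, defined on the tubes using flow-box coordinates, and extended to $X$. This shows that the functions distinguishing all nearby pairs form an open dense set. A countable covering argument and Baire's theorem finish the proof.

### What is new

The contribution of this paper is a direct construction that replaces that entire argument. The embedding is
$$\Phi(x)(t)=\int_0^\infty e^{-s}f(T_{t+s}x)\,ds,\qquad f=h+\sum_{n\ge1}5^{-n}\sin^2(N_n^2g_n).$$
Here $h$ is injective on $F$, the $g_n$ are ordinary tent functions of the metric, and the integers $N_n$ grow quickly.

Local sections provide a time coordinate in which to draw a perturbation. Our observation is that no such coordinate is needed. For any continuous $g$ and large $N$, the function $\sin^2(N^2g)$ oscillates rapidly somewhere on a given orbit arc on which $g$ is not constant. It vanishes on an arc on which $g$ vanishes. This is enough to tell the two arcs apart.

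The proof in Section 2 uses only Tietze's extension theorem, basic facts about compact metric spaces, and one-variable calculus. Its first two steps also reprove the classical theorem. Section 3, which is not needed for the Theorem, shows that the same construction gives the genericity statement obtained in the proof in [GJT], and the main theorem of [GHT].

### Credit for ideas

The plan of first separating points and then smoothing injectively is that of [GHO]. Our smoothing operator is the usual resolvent of semigroup theory, and I claim no novelty for it. Separating points by small but steep perturbations goes back to Kakutani [K]; see the final remark of [GJT]. Splitting a series into a slowly varying head, one fast term and a small tail is Weierstrass's method for nowhere differentiable functions.

## 2. Proof of the Theorem

An equivariant embedding sends $F$ into the constant functions, which form a copy of $[0,1]$. This proves "only if".

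Conversely, suppose that $F$ embeds in $[0,1]$ and that $X\neq\emptyset$. By Tietze's theorem there is a continuous $h:X\to[0,\frac34]$ that is injective on $F$. Call a function $f$ on $X$ *separating* if for all $x\ne y$ there is a time $t$ with $f(T_tx)\ne f(T_ty)$.

### Step 1. The series

Fix a countable dense set $P\subset X$. A *tent* is a function
$$z\mapsto\max\{0,\,q-d(z,p)\},\qquad p\in P,\quad q\in\mathbb Q_{\ge0}.$$
Let $g_1,g_2,\dots$ list the tents that vanish on $F$, each of them infinitely often. Put
$$w_n=\sin^2(N_n^2g_n),\qquad f=h+\sum_{n\ge1}5^{-n}w_n,$$
where the integers $N_n\ge n$ are chosen successively as follows. The partial sum $f_n=h+\sum_{j<n}5^{-j}w_j$ depends only on the earlier choices, and $(t,z)\mapsto f_n(T_tz)$ is uniformly continuous on $[0,1]\times X$. So we can take $N_n$ large enough that
$$|f_n(T_sz)-f_n(T_tz)|<\tfrac14\,5^{-n}\qquad\bigl(z\in X,\ \ s,t\in[0,1],\ \ |s-t|\le 1/N_n\bigr).\tag{1}$$

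The series converges uniformly, so $f$ is continuous. Also $0\le f\le1$, and $f=h$ on $F$.

Between any two points of $X$, the terms of index $j>n$ change in total by at most $\sum_{j>n}5^{-j}=\frac14 5^{-n}$. Hence $v_n=f-5^{-n}w_n$, the sum with its $n$th term removed, satisfies
$$|v_n(T_sz)-v_n(T_tz)|<\tfrac12\,5^{-n}\qquad\text{for all $z,s,t$ as in (1).}\tag{2}$$

### Step 2. The function $f$ is separating

Let $x\ne y$. If both points lie in $F$, then $f(x)=h(x)\ne h(y)=f(y)$. So by symmetry we may assume $x\notin F$.

By continuity there is $a\in(0,1]$ with $T_ty\ne x$ for $0\le t\le a$. Since $(0,a]$ generates the group $\mathbb R$, some $r\in(0,a]$ has $T_rx\ne x$. Thus $x$ lies outside the closed set
$$K=F\cup\{T_rx\}\cup\{T_ty:0\le t\le r\}.$$
Take a tent $g$ with $d(x,p)<q<\frac12d(x,K)$. Then $g(x)>0$, and $g=0$ on $K$. Since $g$ occurs infinitely often in our list, there is an $n$ with $g_n=g$ and $N_n\,g(x)\ge\pi$.

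Cut $[0,r]$ into $N_n$ equal closed intervals. The function $t\mapsto g(T_tx)$ starts at $g(x)$ and ends at $0$, so across one of these intervals it changes by at least $g(x)/N_n$. Across that interval, $N_n^2\,g(T_tx)$ changes by at least $\pi$. By the intermediate value theorem, the interval contains times $s,t$ with
$$w_n(T_sx)=1,\qquad w_n(T_tx)=0.$$
On the other hand, $w_n(T_sy)=w_n(T_ty)=0$, because $g$ vanishes on $K$. As $|s-t|\le1/N_n$, we may apply (2) at $z=x$ and at $z=y$. This gives
$$|f(T_sx)-f(T_tx)|\;>\;\tfrac12\,5^{-n}\;>\;|f(T_sy)-f(T_ty)|.$$
So $f(T_sx)\ne f(T_sy)$ or $f(T_tx)\ne f(T_ty)$.

### Step 3. Averaging

Define
$$\Phi(x)(t)=\int_0^\infty e^{-s}f(T_{t+s}x)\,ds=e^{t}\int_t^\infty e^{-s}f(T_sx)\,ds.$$
The first expression shows that $\Phi$ is equivariant and that $0\le\Phi(x)(t)\le1$. By dominated convergence it is jointly continuous in $(x,t)$. Hence $\Phi$ is continuous for the topology of uniform convergence on compact sets.

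Differentiating the second expression gives
$$\Phi(x)'(t)=\Phi(x)(t)-f(T_tx).\tag{3}$$
The right side lies in $[-1,1]$, so $\Phi(x)\in L(\mathbb R)$. Equation (3) also shows that $\Phi(x)$ determines the function $t\mapsto f(T_tx)$, which determines $x$ by Step 2.

Thus $\Phi$ is an equivariant continuous injection of the compact space $X$ into the Hausdorff space $L(\mathbb R)$. It is therefore an embedding. ∎

## 3. Two complements

Let $u:X\to\mathbb R$ be continuous. Write $\|u\|$ for its supremum norm, and $\operatorname{Lip}u$ for the supremum over $x$ of the Lipschitz constants of $t\mapsto u(T_tx)$. For $\lambda>0$ define the continuous function
$$R_\lambda u(x)=\lambda\int_0^\infty e^{-\lambda s}u(T_sx)\,ds.$$
The operator $R_\lambda$ preserves values on $F$ and the condition $0\le u\le1$. As in (3),
$$\frac{d}{dt}R_\lambda u(T_tx)=\lambda\,(R_\lambda u-u)(T_tx).\tag{4}$$
In particular, $R_\lambda u$ is separating whenever $u$ is. From (4) and the definition of $R_\lambda$ we get
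$$\operatorname{Lip}R_\lambda u\le2\lambda\|u\|,\qquad \operatorname{Lip}R_\lambda u\le\operatorname{Lip}u,\qquad \|R_\lambda u-u\|\le\lambda^{-1}\operatorname{Lip}u.\tag{5}$$

### Prescribed values and genericity

The following is not part of the statement of the Theorem, but the proof in [GJT] yields it. So does ours.

**Proposition 1.** *Let $\iota:F\to[0,1]$ be an embedding. Let $\mathcal C$ be the space of equivariant continuous maps $X\to L(\mathbb R)$ that send each $x\in F$ to the constant $\iota(x)$, with the topology of uniform convergence. Then $\mathcal C$ is nonempty, and the embeddings form a dense $G_\delta$ subset of it.*

*Proof.* We first show the following.

> (∗) If $h:X\to[0,1]$ is a continuous extension of $\iota$ and $0<\varepsilon\le1$, then $\iota$ has a separating continuous extension $f:X\to[0,1]$ with $\|f-h\|\le\varepsilon$.

In Step 1, keep only those tents $g_n$ for which $h\le\frac34$ throughout $\{g_n>0\}$ or $h\ge\frac14$ throughout $\{g_n>0\}$. By uniform continuity of $h$, this condition holds whenever the radius $q$ is small enough, so the remaining tents suffice for Step 2. Put $\sigma_n=1$ in the first case and $\sigma_n=-1$ otherwise. Define
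$$f=h+\varepsilon\sum_{n\ge1}\sigma_n5^{-n}w_n,$$
choosing $N_n$ so that the partial sums satisfy (1) with the bound multiplied by $\varepsilon$. Then (2) and the last display of Step 2 hold with the same factor $\varepsilon$, so $f$ is separating. Positive terms occur only where $h\le\frac34$, and negative terms only where $h\ge\frac14$. Hence $0\le f\le1$, and (∗) follows.

The formula $\Psi(x)(t)=\psi(T_tx)$ identifies $\mathcal C$ with the set of continuous extensions $\psi:X\to[0,1]$ of $\iota$ with $\operatorname{Lip}\psi\le1$, under the supremum norm. Embeddings correspond to separating functions. Applying $R_1$ to a Tietze extension of $\iota$ shows, by (4), that $\mathcal C\ne\emptyset$.

Let $\psi\in\mathcal C$ and $0<\delta<1$. As in [GJT], we first lower the Lipschitz constant by a convex combination. The function $h=(1-\delta)\psi+\delta R_{1/4}\psi$ satisfies
$$\operatorname{Lip}h\le1-\delta/2,\qquad \|h-\psi\|\le\delta.$$
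Take $f$ from (∗) with $\varepsilon=\delta^2/4$, and put
$$\varphi=R_{1/\delta}f=R_{1/\delta}h+R_{1/\delta}(f-h).$$
Then $\varphi$ is a separating extension of $\iota$ with values in $[0,1]$. By (5),
$$\operatorname{Lip}\varphi\le1-\delta/2+2\varepsilon/\delta=1,\qquad \|\varphi-\psi\|\le\varepsilon+2\delta\le3\delta.$$
So the embeddings are dense in $\mathcal C$.

For each $m\ge1$, the condition that $\Psi(x)\ne\Psi(y)$ whenever $d(x,y)\ge1/m$ is open, by compactness. The embeddings are exactly the maps satisfying all these conditions, so they form a $G_\delta$ set. ∎

### Actions of $\mathbb R^k$

**Proposition 2** (the main theorem of [GHT]). *A continuous action of $\mathbb R^k$ on a compact metric space embeds equivariantly in the space of one-Lipschitz functions $\mathbb R^k\to[0,1]$ if and only if its fixed point set $F$ embeds in $[0,1]$.*

*Proof.* Necessity is as before. For sufficiency, carry out Step 1 with $s,t\in[0,1]^k$ in (1). A point $x\notin F$ is moved by one of the $k$ coordinate flows, and Step 2 applies along that flow. So $f:X\to[0,1]$ is separating.

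Let $A_i$ be the operator $R_\lambda$ of the $i$th coordinate flow, with $\lambda=k^{-1/2}$, and put $\varphi=A_1\cdots A_kf$. By (4), the function $t\mapsto A_iu(T_tx)$ on $\mathbb R^k$ determines $t\mapsto u(T_tx)$. Hence $\varphi$ is separating.

The $A_i$ commute by Fubini's theorem. So for each $i$ we can write $\varphi=A_iu_i$ with $u_i:X\to[0,1]$ continuous. By (4), every partial derivative of $t\mapsto\varphi(T_tx)$ is continuous and has absolute value at most $k^{-1/2}$. This function is therefore one-Lipschitz for the Euclidean metric, and $\Phi(x)(t)=\varphi(T_tx)$ is the required embedding. ∎
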